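\documentclass[12pt]{article}
\usepackage{amsmath,bm}
\newcommand{\tr}{\operatorname{tr}}

\begin{document}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{center}
{\LARGE On measuring the Earth's gravitomagnetic force with an imperfect, uncalibrated rotator at any latitude}

\vspace{1cm}
{\bf Abstract}
\end{center}

{\noindent\small
Two masses circling in opposite senses at the South Pole have been proposed as a probe of the Earth's gravitomagnetic field, on condition that their tensions are equal and friction is absent. We give an observable that needs neither the polar site nor these two conditions. A single mass oscillates in a tunable trap whose stiffness and viscous friction are unknown symmetric matrices. Two explicit functions of its mode frequencies and decay rates define a point in a plane. As the trap is tuned this point fills a region, and the focus of the parabola that osculates the region at its vertex lies exactly at $4\Omega^2$. Here $\Omega$ is the rotation rate of the laboratory relative to local inertial frames, Lense--Thirring term included. The formula holds in any stationary spacetime and contains no mass, length, force, angle or detector gain. We prove an error bound for a version with two runs and give tolerances for a $1\%$ measurement. The result concerns small oscillations under reciprocal forces without memory; it does not establish that the experiment is feasible today.}

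\section{Introduction}

For weak fields and low speeds, General Relativity adds a velocity dependent term to Newton's attraction. A body of angular momentum $\bm J$ gives a particle of velocity $\bm v$ the acceleration (Lense and Thirring, 1918; Ciufolini and Wheeler, 1995)
\begin{equation}
\bm a_{\rm GM}=2\bm v\times\bm\Omega_{\rm LT},\qquad
\bm\Omega_{\rm LT}=\frac{G}{c^2r^3}\left[\bm J-3(\bm J\cdot\hat{\bm r})\hat{\bm r}\right].
\label{lt}
\end{equation}
At the poles $\Omega_{\rm LT}=3.4\times10^{-14}$ rad s$^{-1}$, which is $4.7\times10^{-10}$ of the Earth's rotation rate $\omega_\oplus$. A $1\%$ test on the ground therefore calls for a rotation measurement with a relative accuracy of $5\times10^{-12}$.

In space the effect has been measured to $19\%$ by Gravity Probe B (Everitt et al., 2011), and an accuracy of $2\%$ has been reported for the LAGEOS and LARES satellites (Ciufolini et al., 2019).

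The mechanical proposals for a laboratory test go back to the polar Foucault pendulum of Braginsky et al.\ (1984), which was reconsidered by Pascual-S\'anchez (2002) and Cartmell et al.\ (2020). There the Earth's rotation is used to average the anisotropy of the friction, and this suppresses the error without removing it. Iorio (2002) suggested two tethered masses moving in opposite senses on a plane at the South Pole. Their frequencies differ in modulus by $2(\omega_\oplus-\Omega_{\rm LT})$, provided that friction is negligible and the two rotators are identical. For his parameters a $1\%$ result needs tensions equal to $4\times10^{-16}$.

Other proposals follow Cerdonio et al.\ (1988) in comparing a local gyrometer with the astronomical rotation rate. Ring lasers (Bosi et al., 2011; Tartaglia et al., 2017) work at any latitude. Their geometrical scale factor has to be known to the full accuracy of the test, and their orientation to about a microradian in the most favourable configuration. The superfluid gyrometer of Ellers et al.\ (2025) has a very low predicted thermal noise, but requires control of its orientation below a nanoradian.

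Several ideas used below come from other fields. Frequency modulated vibratory gyroscopes read a rotation from the splitting of two circular modes (Kline, 2015), and their imperfections can be estimated by adaptive control or mode reversal (Park and Horowitz, 2003; Trusov et al., 2014). The modes of an undamped rotating trap are given by Sowi\'nski and Bia{\l}ynicki-Birula (2004), and the perturbation of gyroscopic splittings by friction and anisotropy by Kirillov (2007). The closest precedent is the invariance theorem of Brown and Gabrielse (1982), which recovers a cyclotron frequency from the three frequencies of a misaligned, elliptical Penning trap. It needs a traceless stiffness and no friction. A positive definite trap with friction meets neither condition.

The purpose of this paper is to prove an invariance theorem for such a trap, eq.~(\ref{main}). It gives the modulus of the local rotation vector from frequencies and decay rates alone, with unknown anisotropic stiffness and friction, unknown orientation and uncalibrated controls. To our knowledge no earlier ground-based scheme has an exact observable with all these properties.

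\section{A gravitomagnetic clock effect in an imperfect trap}

\subsection{The equation of motion}

In coordinates fixed to the laboratory a stationary metric reads
\begin{equation}
ds^2=-N^2\left(c\,dt-A_i\,dx^i/c\right)^2+h_{ij}\,dx^idx^j ,
\label{metric}
\end{equation}
with $N$, $A_i$, $h_{ij}$ independent of $t$ (Landau and Lifshitz, 1975, \S88). Let a trap hold a mass $m$ in equilibrium at $\bm x=0$. We rescale $t$, add to it a linear function of $\bm x$, and transform $\bm x$ linearly, so that $N=1$, $\bm A=0$ and $h_{ij}=\delta_{ij}$ at the origin. Then $t$ is the time of the local clock. Up to terms of third order in $\bm x$ and $\dot{\bm x}$, the free Lagrangian is
\[
-mc^2\,d\tau/dt=-mc^2N+m\bm A\cdot\dot{\bm x}+\tfrac12m\dot{\bm x}^2 .
\]
Adding the forces of the trap and of friction, we obtain for small oscillations
\begin{equation}
\ddot{\bm x}+D\dot{\bm x}+2\bm\Omega\times\dot{\bm x}+K\bm x=0,\qquad
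\bm\Omega=\tfrac12\nabla\times\bm A\big|_{\bm x=0}.
\label{eom}
\end{equation}
The matrix $K$ includes the tidal and centrifugal terms $c^2\partial_i\partial_jN$. No weak field approximation has been made. We write $\Omega=|\bm\Omega|$. Before the normalization of the coordinates, $\bm\Omega=\tfrac12N\operatorname{curl}_h\bm A$.

Let $U$ be the Earth's Newtonian potential, $\omega\hat{\bm z}$ its coordinate angular velocity, $\bm V=\omega\hat{\bm z}\times\bm r$ and $\bm W=G\bm J\times\bm r/2r^3$. To order $c^{-2}$ the corotating metric has
\[
N^2=1-\frac{2U+V^2}{c^2},\quad
\bm A=\Big(1+\frac{4U+V^2}{c^2}\Big)\bm V-\frac{4\bm W}{c^2},\quad
h_{ij}=\Big(1+\frac{2U}{c^2}\Big)\delta_{ij}+\frac{V_iV_j}{c^2}.
\]
To the same order $|\operatorname{curl}_h\bm A|=[1-(2U+V^2/2)/c^2]\,\hat{\bm z}\cdot\nabla\times\bm A$. Since $\bm\Omega_{\rm LT}=-2\nabla\times\bm W/c^2$, it follows that
\begin{equation}
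\Omega=\omega_\oplus\left[1+\frac{V^2/2+2\bm r_\perp\cdot\nabla U}{c^2}\right]+\hat{\bm z}\cdot\bm\Omega_{\rm LT}.
\label{earth}
\end{equation}
Here $\omega_\oplus=\omega/N$ is the Earth's rate on the local clock and $\bm r_\perp$ is the part of $\bm r$ normal to the axis. At colatitude $\theta$ the last term is $-(GJ/c^2r^3)(3\cos^2\theta-1)$. The square bracket contains the de Sitter and Thomas terms. This prediction is known (see, e.g., Ellers et al., 2025), and at a pole it becomes $\omega_\oplus-\Omega_{\rm LT}$. The problem is to measure $\Omega$.

\subsection{The observable}

We treat together motion in space, $n=3$, and motion in a plane, $n=2$. In the second case $\Omega$ stands for the modulus of the normal component of $\bm\Omega$. For a matrix $M$ let $\|M\|$ be the operator norm and $|M|=(\tr M^{\rm T}M)^{1/2}$. Set
\[
D_0=D-\frac{\tr D}{n}I,\qquad \eta=|D_0|,\qquad k=(\det K)^{1/n}.
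\]
Thus $\eta$ measures the anisotropy of the friction. We call $K/k$ the shape of the trap. Our assumptions are the following.

\begin{enumerate}
\item[(i)] During each run $K$ and $D$ are constant and symmetric, and $K$ is positive definite. The friction is subcritical: $\|D\|^2$ is less than four times the smallest eigenvalue of $K$.
\item[(ii)] Between runs the trap can be adjusted, and every shape close enough to $I$ is produced by some setting. The scale $k$ stays between two positive bounds and is otherwise arbitrary.
\item[(iii)] The adjustments do not change $D_0$. They may change $\tr D$.
\end{enumerate}
The matrices $K$ and $D$, the direction of $\bm\Omega$ and the way the controls act are all unknown. Assumption (iii) will be relaxed in Section 2.3.

Equation (\ref{eom}) has no real characteristic exponent. Indeed such an exponent $s$ would have a real unit eigenvector $\bm e$, with $s^2+s\,\bm e\cdot D\bm e+\bm e\cdot K\bm e=0$, and by (i) this quadratic has a negative discriminant. The exponents are therefore $-\gamma_j\pm i\omega_j$, $j=1,\dots,n$. Put $\nu_j^2=\omega_j^2+\gamma_j^2$. With $C\bm x=2\bm\Omega\times\bm x$, the exponents are the eigenvalues of
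\[
L=\begin{pmatrix}0&I\\-K&-(D+C)\end{pmatrix},\qquad
L^{-1}=\begin{pmatrix}-K^{-1}(D+C)&-K^{-1}\\I&0\end{pmatrix}.
\]
Now $\tr C^2=-8\Omega^2$, and $\tr SC=0$ for every symmetric $S$. Evaluating $\det L$, $\tr L$, $\tr L^{-1}$ and $\tr L^2$ in turn gives
\begin{gather}
\prod_j\nu_j^2=\det K,\qquad 2\sum_j\gamma_j=\tr D,\qquad 2\sum_j\frac{\gamma_j}{\nu_j^2}=\tr K^{-1}D,\label{sum1}\\
\sum_j\nu_j^2-2\sum_j\gamma_j^2=\tr K+4\Omega^2-\tfrac12\tr D^2 .\label{sum2}
\end{gather}
In particular $k=(\prod_j\nu_j^2)^{1/n}$ is measured. As observables we take
\begin{equation}
X=\sum_j\nu_j^2-nk-\frac2n\sum_{i<j}(\gamma_i-\gamma_j)^2,\qquad
Y=2\sqrt k\,\sum_j\gamma_j\left(\frac{k}{\nu_j^2}-1\right).
\label{XY}
\end{equation}
We use $\tr D^2=\eta^2+(\tr D)^2/n$ and $\sum_{i<j}(\gamma_i-\gamma_j)^2=n\sum_j\gamma_j^2-(\sum_j\gamma_j)^2$. Equations (\ref{sum1}) and (\ref{sum2}) then become the exact identities
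\begin{equation}
X=4\Omega^2-\tfrac12\eta^2+(\tr K-nk),\qquad
Y=\sqrt k\,\tr\left[(kK^{-1}-I)D\right].
\label{id}
\end{equation}
They lead to our main result.

\medskip
\noindent{\it Under assumptions (i)--(iii), $X$ attains a minimum $X_{\min}$ over the settings of the trap, and}
\begin{equation}
4\Omega^2=X_{\min}+\limsup_{X\downarrow X_{\min}}\frac{Y^2}{4\,(X-X_{\min})}\,.
\label{main}
\end{equation}

\medskip
To prove it, write $K=k\exp(u/\sqrt k)$, where $u$ is symmetric and traceless. Let $\kappa_j$ be the eigenvalues of $u/\sqrt k$ and let $\rho=|u|/\sqrt k$. Since $\sum_j\kappa_j=0$,
\begin{equation}
\tr K-nk=k\sum_j\left(e^{\kappa_j}-1-\kappa_j\right).
\label{amgm}
\end{equation}
Each term is nonnegative and vanishes only for $\kappa_j=0$. By (ii) the setting $u=0$ is available, so
\begin{equation}
X_{\min}=4\Omega^2-\tfrac12\eta^2 .
\label{xmin}
\end{equation}
As $k$ is bounded below, eq.~(\ref{amgm}) also shows that $X\to X_{\min}$ forces $\rho\to0$. Taylor's theorem, applied to the eigenvalues, gives
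\begin{align}
X&=X_{\min}+\tfrac12|u|^2+R_X, & |R_X|&\le\tfrac16|u|^2\rho e^\rho,\label{tx}\\
Y&=-\tr(uD_0)+R_Y, & |R_Y|&\le\tfrac12\|D\|\,|u|\,\rho e^\rho.\label{ty}
\end{align}
The first bound uses $\sum_j|\kappa_j|^3\le\rho^3$. For the second, $\exp(-u/\sqrt k)-I+u/\sqrt k$ is positive semidefinite and its trace is at most $\rho^2e^\rho/2$. By (i) and (ii), $\|D\|$ is bounded. Hence, uniformly in the direction of $u$,
\[
\frac{Y^2}{4(X-X_{\min})}=\frac{[\tr(uD_0)]^2}{2|u|^2}+O(\rho).
\]
By the Cauchy--Schwarz inequality the first term on the right is at most $\eta^2/2$. It equals $\eta^2/2$ when $u$ is proportional to $D_0$, and for every $u$ if $D_0=0$. By (ii) such settings exist with $\rho$ arbitrarily small. The upper limit is therefore $\eta^2/2$, and adding eq.~(\ref{xmin}) proves eq.~(\ref{main}).

The result has a simple geometrical form. Plot each run as a point $(X,Y)$, without recording the settings. Near its vertex the region so filled is bounded, to leading order, by the parabola $Y^2=2\eta^2(X-X_{\min})$. Anisotropic friction moves the vertex and widens the parabola, but the focus stays at $(4\Omega^2,0)$.

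For $n=2$, $D=0$ and $K=kI$, the two modes are circular motions in opposite senses. In that case $Y=0$ and $X=(\omega_1-\omega_2)^2=4\Omega^2$, which at the pole is the result of Iorio (2002).

Neither the tuning nor the second term of eq.~(\ref{main}) can be omitted. Any single spectrum is reproduced with $\Omega=0$, $K=\operatorname{diag}(\nu_j^2)$ and $D=\operatorname{diag}(2\gamma_j)$. Moreover, for $n=2$ and a perfectly isotropic trap the characteristic polynomial is
\[
\left(s^2+\tfrac12s\tr D+k\right)^2+\left(4\Omega^2-\tfrac12\eta^2\right)s^2 ,
\]
which depends on $\Omega$ and $\eta$ only through $X_{\min}$. The bare splitting thus underestimates $\Omega$ by about $\eta^2/16\Omega$. For $\eta=10^{-8}$ s$^{-1}$ this is $2.5$ times the polar Lense--Thirring rate.

If the controls act linearly, finitely many runs give $\Omega$ exactly. Let $n=3$, let $D$ be fixed, and let $K=K_0+\sum_{i=1}^5\lambda_iK_i$ with unknown matrices. Suppose that the traceless parts of the $K_i$ are independent and that the family contains a positive multiple of $I$. By eqs.~(\ref{sum1}) and (\ref{sum2}), the measured quantities $\sum(\nu_j^2-2\gamma_j^2)$, $k^3\sum\gamma_j/\nu_j^2$ and $k^3$ are polynomials in $\lambda$ of degrees at most one, two and three. They are fixed by the 56 runs with $\lambda_i=\epsilon m_i$, where $\epsilon$ is a small step and the $m_i$ are nonnegative integers with $\sum m_i\le3$. This determines $X$ and $Y$ wherever $K$ is positive definite, that is, on the connected component of $\{k^3>0\}$ that contains the runs. Equation (\ref{main}) can then be evaluated without ever reaching the isotropic setting. Since $(\det K)^{1/3}$ is concave on positive definite matrices, $X$ is convex in $\lambda$ and has no false minima.

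Finally, the exponents are not biased by nonlinearities of the trap or of the detector. Let $\zeta=(\bm x,\dot{\bm x})$ obey $\dot\zeta=L\zeta+F(\zeta)$ with $F=O(|\zeta|^2)$. Suppose that $\max\gamma_j<\beta<2\min\gamma_j$ for some $\beta>0$, as happens for weak, nearly isotropic friction. Small solutions are $O(e^{-\beta t/2})$, so variation of constants gives
\[
\zeta(t)=e^{Lt}\zeta_\infty-\int_t^\infty e^{L(t-t')}F(\zeta(t'))\,dt'=e^{Lt}\zeta_\infty+O(e^{-\beta t})
\]
for a constant $\zeta_\infty$. Any smooth detector therefore reads a constant, plus a linear function of $e^{Lt}\zeta_\infty$, plus a faster decaying remainder. It must respond to every mode, but its gain need not be known.

\subsection{The accuracy of two runs}

In practice one would make a run $a$ near the minimum of $X$, and a run $b$ near the maximum of $|Y|$ at a slightly larger $X$. The estimate $\hat\Omega$ is defined by
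\begin{equation}
4\hat\Omega^2=X_a+\frac{Y_b^2}{4(X_b-X_a)} .
\label{est}
\end{equation}
We now drop assumption (iii). Let $u$, $D_0$ and $\eta$ refer to run $b$. Put $w=|u|>0$ and $\tr(uD_0)=w\eta\cos\alpha$. Define $e_a$, $e_b$ and $z$ from the recorded values by
\[
X_a=4\Omega^2-\tfrac12\eta^2+e_a,\qquad
X_b=4\Omega^2-\tfrac12\eta^2+\tfrac12w^2+e_b,\qquad
Y_b=-w\eta\cos\alpha+z .
\]
These three numbers collect the mistuning of run $a$, any change of the friction between the runs, the remainders $R_X$ and $R_Y$, and the errors of measurement. If $|e_a|+|e_b|\le w^2/4$, then
\begin{equation}
4\,|\hat\Omega^2-\Omega^2|\le|e_a|+\tfrac12\eta^2\sin^2\alpha
+\frac{2\eta w|z|+z^2+2\eta^2(|e_a|+|e_b|)}{w^2}.
\label{bound}
\end{equation}
To see this, write $X_b-X_a=\tfrac12w^2(1+\xi)$, where $\xi=2(e_b-e_a)/w^2$ and $|\xi|\le1/2$. Also write $Y_b^2/2w^2=\tfrac12\eta^2\cos^2\alpha+q$, where $|q|\le(2\eta w|z|+z^2)/2w^2$. Substitution in eq.~(\ref{est}) gives
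\[
4\hat\Omega^2-4\Omega^2=e_a-\tfrac12\eta^2\sin^2\alpha+\frac{q-\tfrac12\xi\eta^2\cos^2\alpha}{1+\xi}.
\]
The last fraction is at most $2|q|+|\xi|\eta^2$ in modulus, which proves eq.~(\ref{bound}).

Both tuning errors enter quadratically: $\alpha$ explicitly, and the shape error $\rho_a$ of run $a$ through $e_a$, by eq.~(\ref{tx}). For $w\gg\eta$ the errors of run $b$ are strongly suppressed.

As an example take $n=3$ and $\sqrt k=3.13$ rad s$^{-1}$, the frequency chosen by Iorio (2002). Let $\|D\|=10^{-7}$ s$^{-1}$, $\eta=10^{-8}$ s$^{-1}$, and $\rho=10^{-5}$ in run $b$. An error $\delta\Omega=3.4\times10^{-16}$ rad s$^{-1}$, or $1\%$ of the polar effect, allows the right side of eq.~(\ref{bound}) to reach $8\Omega\,\delta\Omega=2.0\times10^{-19}$ s$^{-2}$. The following tolerances meet this requirement.

\begin{center}
\begin{tabular}{llc}
\hline
Source & Tolerance & Contribution ($10^{-20}$ s$^{-2}$)\\
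\hline
Shape in run $a$ & $\rho_a\le10^{-10}$ & 4.9\\
Change of $\eta$ between runs & $5\times10^{-4}$, relative & 5.0\\
Errors in $\omega_j$, $\gamma_j$ & $\sigma\le10^{-16}$ s$^{-1}$ & 5.8\\
Direction in run $b$ & $|\sin\alpha|\le0.02$ & 2.0\\
Last term of eq.~(\ref{bound}) & eqs.~(\ref{tx}), (\ref{ty}) & 1.2\\
\hline
Total & & 18.9\\
\hline
\end{tabular}
\end{center}

The third line is $8\Omega\sigma$. It follows, to first order in the errors, from $\partial X/\partial\nu_j\simeq4(\nu_j-\sqrt k)$ and from $\nu_j-\sqrt k\simeq0,\pm\Omega$ in run $a$. These derivatives add up to zero at leading order, so only differences of frequencies are needed at this accuracy.

The friction in this example is about $10^6$ times the limit set by Iorio (2002), which is $2\times10^{-9}$ dyne on 100 g at 313 cm s$^{-1}$. The matching of two tensions to $4\times10^{-16}$ is replaced by the tuning of a shape to $10^{-10}$, and $X$ itself serves as the tuning signal.

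Thermal noise can be estimated in the usual way. At temperature $T$, the phase of a mode of energy $E$ acquires in a time $t$ a variance of about $\|D\|k_{\rm B}Tt/2E$. For 100 g on a circle of radius 2 cm, $T=4$ K and $t=10^6$ s, the resulting frequency error is $8\times10^{-17}$ rad s$^{-1}$. This is within the tolerance above.

\section{Discussion and Conclusions}

We have shown that the mode frequencies and decay rates of one trapped mass determine the local rotation rate exactly, and so, through eq.~(\ref{earth}), the Earth's gravitomagnetic field. The mass may be at any latitude, with unknown anisotropic friction and an unknown orientation relative to the Earth's axis. The clock is the only calibrated instrument. This removes the polar site, the frictionless plane and the matched rotators of Iorio (2002). It also avoids the geometrical scale factor and the alignment needed by optical and superfluid gyrometers. We make no claim to better their noise levels.

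The rate $\omega_\oplus$ can be taken from astronomy, after allowing for tidal rotations of the site and for the solar geodetic precession. It can also be eliminated by comparing two latitudes, as Tartaglia et al.\ (2017) proposed for ring lasers. Between a pole and the equator the gravitomagnetic term of eq.~(\ref{earth}) changes by $3GJ/c^2r^3=5.1\times10^{-14}$ rad s$^{-1}$. With eq.~(\ref{main}) the two instruments would need no calibration against each other.

Two effects outside our model cannot be removed by tuning. A Lorentz force $2m\dot{\bm x}\times\bm b$ and an added inertia $\mu m$ leave the form of eq.~(\ref{eom}) unchanged, with $\bm\Omega$ replaced by $(\bm\Omega+\bm b)/(1+\mu)$. Hence $\mu$ and $|\bm b|/\Omega$ must be known, or be smaller than $5\times10^{-12}$. This points to a neutral, levitated sphere whose rotation is decoupled from its translation. It also limits the memory of the friction, because a response time $\tau$ acts as an added inertia of order $\tau\|D\|$. In our example $\tau$ must be below $5\times10^{-5}$ s, so viscous damping is admissible while slow internal friction of the same size is not.

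Finally, our budget does not cover seismic noise, drifts of the trap within a run, or the extrapolation of a record of finite length to small amplitude. These depend on the design of the trap, and they have to be assessed before the experiment can be called feasible.

\section*{References}
{\small
\begin{list}{}{\leftmargin 1.5em \itemindent -1.5em \itemsep 0pt}
\item Bosi, F., et al., 2011, Phys. Rev. D {\bf 84}, 122002.
\item Braginsky, V. B., Polnarev, A. G., and Thorne, K. S., 1984, Phys. Rev. Lett. {\bf 53}, 863.
\item Brown, L. S., and Gabrielse, G., 1982, Phys. Rev. A {\bf 25}, 2423.
\item Cartmell, M. P., Faller, J. E., Lockerbie, N. A., and Handous, E., 2020, Proc. R. Soc. A {\bf 476}, 20190680.
\item Cerdonio, M., Prodi, G. A., and Vitale, S., 1988, Gen. Rel. Grav. {\bf 20}, 83.
\item Ciufolini, I., and Wheeler, J. A., 1995, {\it Gravitation and Inertia}, Princeton University Press.
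\item Ciufolini, I., et al., 2019, Eur. Phys. J. C {\bf 79}, 872.
\item Ellers, K.-I., Christodoulou, M., Schwab, K. C., and Whaley, K. B., 2025, arXiv:2510.20772.
\item Everitt, C. W. F., et al., 2011, Phys. Rev. Lett. {\bf 106}, 221101.
\item Iorio, L., 2002, arXiv:gr-qc/0211046.
\item Kirillov, O. N., 2007, arXiv:0708.0967.
\item Kline, M., 2015, {\it Frequency Modulated Gyroscopes}, Technical Report UCB/EECS-2015-26.
\item Landau, L. D., and Lifshitz, E. M., 1975, {\it The Classical Theory of Fields}, 4th ed., Pergamon.
\item Lense, J., and Thirring, H., 1918, Phys. Z. {\bf 19}, 156.
\item Park, S., and Horowitz, R., 2003, J. Microelectromech. Syst. {\bf 12}, 101.
\item Pascual-S\'anchez, J.-F., 2002, arXiv:gr-qc/0207122.
\item Sowi\'nski, T., and Bia{\l}ynicki-Birula, I., 2004, arXiv:quant-ph/0409070.
\item Tartaglia, A., Di Virgilio, A., Belfi, J., Beverini, N., and Ruggiero, M. L., 2017, Eur. Phys. J. Plus {\bf 132}, 73; arXiv:1612.09099.
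\item Trusov, A. A., et al., 2014, {\it Non-axisymmetric Coriolis vibratory gyroscope with whole angle, force rebalance, and self-calibration}, Solid-State Sensors, Actuators and Microsystems Workshop, Hilton Head.
\end{list}}

\end{document}
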